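\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbf B}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sets of extremal radial growth and decay]{A complete description of the sets of extremal radial growth and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic functions in the unit ball that are bounded from above by a doubling radial majorant. We give necessary and sufficient metric conditions for a set to be the set of radii along which such a function grows, or decays, at the rate of the majorant. In particular, we describe these sets for the Korenblum space. The conditions for growth and for decay are different.
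\end{abstract}
\maketitle

\section{Introduction}

By classical results of Lusin and Privalov, a harmonic function in the disc may tend to infinity along almost every radius, although it cannot do so non-tangentially on a set of positive measure. Kahane and Katznelson \cite{KK} showed that such radial behavior is compatible with any unbounded radial majorant. Growth at the rate of the majorant itself is much rarer.

Let $A^{-\infty}$ be the Korenblum space \cite{K} of analytic functions in the disc with $|f(z)|\le C(1-|z|)^{-k}$ for some $C$ and $k$. Put
\[
D_\pm(f)=\Big\{\zeta\in\T:\ \liminf_{r\to1}\frac{\pm\log|f(r\zeta)|}{|\log(1-r)|}>0\Big\},
\]
and let $\HH_\lambda$ denote the Hausdorff measure with gauge $\lambda$.

\medskip
\noindent{\bf Theorem A.} (Borichev, Lyubarskii, Malinnikova, Thomas \cite{BLMT}) {\em Suppose that $f\in A^{-\infty}$, $f\not\equiv0$, and that $\lambda(t)=o(t|\log t|^\gamma)$ as $t\to 0$ for all $\gamma>0$. Then $\HH_\lambda(D_-(f))=0$. If $f$ has no zeros, then also $\HH_\lambda(D_+(f))=0$.}
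\medskip

This was extended to harmonic functions in the ball of $\R^{d+1}$ that satisfy $u(z)\le Cv(1-|z|)$ with a doubling majorant $v$. The corresponding sets $E_\pm(u)$ are defined in Section 2.

\medskip
\noindent{\bf Theorem B.} (Eikrem, Malinnikova \cite{EM}) {\em For such $u$, if $\lambda(t)=o(t^dv(t)^\gamma)$ as $t\to0$ for all $\gamma>0$, then $\HH_\lambda(E_+(u))=\HH_\lambda(E_-(u))=0$.}
\medskip

Examples in both papers show that a single $\gamma>0$ does not suffice. The oscillation of such functions along typical radii is studied in \cite{LM,EMM}. Thus the possible size of the exceptional sets is known, and we ask for the sets themselves.

\smallskip
{\em $\bullet$ Which sets are of the form $E_+(u)$?}

{\em $\bullet$ Which sets are of the form $E_-(u)$?}
\smallskip

We answer both questions in all dimensions and for all doubling majorants. The growth sets are the countable unions of closed sets that satisfy a weighted porosity condition. The decay sets are described by a weaker condition, which involves the Marcinkiewicz integral of the distance function. Theorems A and B follow from these descriptions. Hausdorff measures cannot give such a description: for the Korenblum space, there are decay sets that are null for a prescribed gauge and lie in no growth set.

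Section 2 contains the definitions and the statements. The main step is the equivalence of three conditions on a closed set, and Sections 3--6 prove one implication each. In Section 7 we deduce the description of $E_\pm(u)$. Section 8 contains the estimates of size and the examples.

\section{Formulation of the main results}

Let $\B$ be the unit ball of $\R^{d+1}$, $d\ge1$, and $S=\partial\B$. We write $z=(x,y)$ for the point $(1-y)x$, $x\in S$. Euclidean balls are denoted by $B(z,r)$, caps by $S(x,r)=S\cap B(x,r)$, and surface measure by $|\cdot|$. We put $d_F(x)=\dist(x,F)$.

Throughout, $v:(0,\infty)\to[1,\infty)$ is continuous and non-increasing, and
\[
v(0):=v(0+)=\infty,\qquad v(t/2)\le2^\beta v(t)
\]
for some $\beta>0$. We also regard $v$ as the function $(x,y)\mapsto v(y)$. Let $\KK_v$ be the class of harmonic functions in $\B$ with $u\le Cv$ for some $C$, and let
\[
E_\pm(u)=\Big\{x\in S:\ \liminf_{y\to0}\frac{\pm u(x,y)}{v(y)}>0\Big\}.
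\]

We call a closed set $F\subset S$ {\em $v$-porous} if there is $K$ with the following property. For each cap $S(x,r)$, $r\le1$, there are caps $S(x_j,r_j)$, $r_j\le r$, disjoint from $F$, such that the caps $S(x_j,Kr_j)$ cover almost all of $S(x,r)$ and
\begin{equation}\label{porous}
\sum_jr_j^d\,v(r_j)\le Kr^dv(r).
\end{equation}

Let $\phi\ge0$ be a Lipschitz function on $S$ that is positive almost everywhere, and let $\Lambda>0$. Consider the truncated Marcinkiewicz integral and the damped Poisson integral
\begin{gather*}
N_\phi(t,r)=\int_{S(t,r)}\frac{\phi(s)\,ds}{(\phi(t)+|s-t|)^{d+1}},\\
V_\phi(x,y)=\int_S\frac{y\,v(\phi(t))}{(y+|x-t|)^{d+1}}\,e^{-\Lambda N_\phi(t,\,y+|x-t|)}\,dt .
\end{gather*}
We say that $\phi$ satisfies $(V_+)$, respectively $(V_-)$, if for some $\Lambda$ and $C$
\begin{align}
V_\phi(x,y)&\le Cv(y),\qquad x\in S,\quad y>0,\tag{$V_+$}\\
V_\phi(x,y)&\le Cv(y),\qquad x\in S,\quad 0<y\le\phi(x).\tag{$V_-$}
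\end{align}
We call a non-empty closed set $F$ of measure zero {\em $v$-sparse} if $d_F$ satisfies $(V_-)$. By Lemma~\ref{l:porous} below, using $(V_+)$ instead gives exactly the $v$-porous sets.

\begin{theorem}\label{main}
Let $E\subset S$.

{\rm(i)} $E=E_+(u)$ for some $u\in\KK_v$ if and only if $E$ is a countable union of closed $v$-porous sets. In this case $u$ can be chosen with $|u|\le v$.

{\rm(ii)} $E=E_-(u)$ for some $u\in\KK_v$ if and only if $E$ is an $F_\sigma$ set that can be covered by countably many $v$-sparse sets.

If $d=1$, then {\rm(ii)} also holds with $\KK_v$ replaced by the class of subharmonic functions $u\not\equiv-\infty$ such that $u\le Cv$.
\end{theorem}

Taking $u=\log|f|$ in one direction and $f=e^{u+i\tilde u}$ in the other, we obtain the answer for the Korenblum space.

\begin{corollary}
Let $v(t)=1+\log^+(1/t)$. The sets $D_+(f)$ of zero-free $f\in A^{-\infty}$ are exactly the countable unions of closed $v$-porous sets, and each of them occurs with $f,1/f\in A^{-\infty}$. The sets $D_-(f)$, $f\in A^{-\infty}\setminus\{0\}$, are exactly the $F_\sigma$ sets covered by countably many $v$-sparse sets, and each of them occurs with a zero-free $f$.
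\end{corollary}

The proof passes through harmonic majorants of $v$. For a Lipschitz function $\psi:S\to[0,1/10]$ let $\Omega_\psi=\{(x,y):y>\psi(x)\}$, let $\omega$ be the harmonic measure of this Lipschitz domain, and put
\[
H_\psi(z)=\int_{\partial\Omega_\psi}v\,d\omega(z,\cdot).
\]
We consider the conditions
\begin{align}
H_\psi&\le Cv\quad\text{in }\Omega_\psi,\tag{$H_+$}\\
H_\psi(x,2\psi(x))&\le Cv(\psi(x))\quad\text{whenever }\psi(x)>0.\tag{$H_-$}
\end{align}
A function in $\B$ is {\em bounded away from $F$} if it is bounded on each set $\{\dist(z,F)\ge r\}$, $r>0$.

\begin{theorem}\label{closed}
Let $F$ be a non-empty closed proper subset of $S$, and fix a sign. The following are equivalent.

{\rm(a)} There are $u\in\KK_v$ and $y_*>0$ such that $\pm u(x,y)\ge v(y)$ for $x\in F$, $y<y_*$.

{\rm(b)} Some Lipschitz function $\psi$ with zero set $F$ satisfies $(H_\pm)$.

{\rm(c)} $|F|=0$, and some Lipschitz function $\phi$ with zero set $F$ satisfies $(V_\pm)$.

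In {\rm(a)} one can take $u$ bounded away from $F$. For the sign $+$ one can also take $|u|\le Cv$ and $\phi=d_F$. For the sign $-$ and $d=1$, it is enough that {\rm(a)} hold with a subharmonic $u\not\equiv-\infty$, $u\le Cv$.
\end{theorem}

The next statement shows that Theorem~\ref{main} contains Theorems A and B.

\begin{proposition}\label{size}
If $F$ is $v$-porous or $v$-sparse, then $\int_Sv(d_F)^\gamma<\infty$ for some $\gamma>0$. Consequently, for each $t\le1$ the set $F$ can be covered by $Ct^{-d}v(t)^{-\gamma}$ caps of radius $t$.
\end{proposition}

\begin{proposition}\label{examples}
{\rm(i)} For every gauge $\lambda$ there is a closed set $F\subset\T$ with $\HH_\lambda(F)=0$ that equals $D_-(f)$ for a bounded zero-free $f$, but is not contained in $D_+(g)$ for any zero-free $g\in A^{-\infty}$.

{\rm(ii)} Let $v(t)=t^{-\alpha}$ for $t\le1$, where $\alpha>0$. Then $F$ is $v$-porous if and only if, for some $c>0$, each cap of radius $r\le1$ contains a cap of radius $cr$ disjoint from $F$. In particular, the class of growth sets does not depend on $\alpha$.
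\end{proposition}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Since $\phi(s)\lesssim\phi(t)+|s-t|$, we have
\begin{equation}\label{N}
N_\phi(t,\phi(t))\le C,\qquad N_\phi(t,2r)\le N_\phi(t,r)+C.
\end{equation}
Hence
\begin{equation}\label{VH}
V_\phi(x,y)\asymp V_\phi(x',y')\qquad\text{if }y\asymp y',\ |x-x'|\lesssim y.
\end{equation}
It follows that $(V_\pm)$ is preserved, with other $\Lambda$ and $C$, when $\phi$ is replaced by a comparable Lipschitz function. The function $1-|z|$ is superharmonic, so the part of $\partial\Omega_\psi$ where it exceeds $2y$ has harmonic measure at most $1/2$ at $(x,y)$. Therefore
\begin{equation}\label{Hlow}
H_\psi(x,y)\ge v(2y)/2\gtrsim v(y).
\end{equation}

We use three standard facts; see \cite{B,JK}.

(F1) The Green function and the Poisson kernel of $\B$ satisfy
\[
G(z,z')\lesssim\frac{yy'}{|z-z'|^{d+1}},\quad\int_{B(z,y/2)}G(z,\cdot)\lesssim y^2,\quad P(z,t)\asymp\frac y{(y+|x-t|)^{d+1}}.
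\]

(F2) If $t\in S$, $r\le1$, and $f\le1$ is subharmonic in $B(t,r)$ and vanishes outside $\B$, then $f(x,y)\lesssim y/r$ in $\B\cap B(t,r/2)$.

(F3) (Carleson's estimate.) Let $f\ge0$ be harmonic in a Lipschitz domain $\Omega$ and vanish continuously on $\partial\Omega\cap B(\zeta,2r)$, $\zeta\in\partial\Omega$. Then $f\lesssim f(z)$ in $\Omega\cap B(\zeta,r)$ for any $z\in\Omega$ with $|z-\zeta|\asymp\dist(z,\partial\Omega)\asymp r$.

\section{From radial estimates to harmonic majorants}

Here we prove that (a) implies (b). The first lemma comes from \cite{BLMT,EM}; we recall the argument.

\begin{lemma}\label{l:cone}
Let $u\in\KK_v$, and let $\pm u(x,y)\ge v(y)$ for $y<y_*$. Then $\pm u(x',y)\ge cv(y)$ for $|x'-x|\le ay$, $y<y_*/2$, where $a,c\in(0,1)$ do not depend on $x$. For the sign $-$ and $d=1$, this holds for subharmonic $u\le Cv$ as well.
\end{lemma}

\begin{proof}
In the ball of radius $y/2$ about $(x,y)$ we have $u\le C'v(y)$. For harmonic $u$, apply Harnack's inequality to $C'v(y)-u$; its constant tends to $1$ at the center. In the subharmonic case $u\le-2^{-\beta}v(y)$ on a diameter of this disc, and we apply the two constants theorem in each half-disc.
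\end{proof}

Let $\tau=\min(d_F/a,y_1)$ with a small $y_1\le1/10$. By the lemma, there are positive constants $C,C',C_0$ such that $w=\pm Cu+C'$ satisfies $w\ge v$ in $\Omega_\tau$ and $\pm w\le C_0v$ in $\B$. For the sign $+$ we get $H_\tau\le w\le C_0v$. This is $(H_+)$, and $\tau\asymp d_F$.

For the sign $-$ the function $w$ is superharmonic, $w\ge-C_0v$, and $w$ may be much larger than $v$ near $\partial\Omega_\tau$. We enlarge the domain where this happens. For $x\notin F$ put
\begin{gather*}
S_x=S(x,a\tau(x)/2),\qquad m(x)=\inf_{A_x}w,\\
A_x=\{(x',y):\ |x'-x|\le a\tau(x)/4,\ 2\tau(x)\le y\le3\tau(x)\}.
\end{gather*}
Then $v(\tau(x))\lesssim m(x)<\infty$. In $\Omega_\tau\setminus A_x$ the function $w$ is at least $m(x)$ times the harmonic measure of $A_x$. By Harnack's inequality, $m\asymp m(x)$ on $S_x$. Also $\tau\asymp\tau(x)$ there. Define $s(x)$ by
\[
v(s(x))/s(x)=m(x)/\tau(x),
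\]
and set $s=0$ on $F$. Since $v$ is non-increasing, $s\lesssim\tau$ and $s\asymp s(x)$ on $S_x$. So the Lipschitz function $\phi(x)=\inf_{x'}(s(x')+|x-x'|)$ is comparable to $s$.

Suppose that $b\phi(x)<y\le\tau(x)$, where $b>1$. The function $w+C_0v(\phi(x))$ is non-negative in the box $S_x\times(\phi(x),4\tau(x))$ and is at least $m(x)$ on $A_x$. By Hopf's lemma,
\[
w(x,y)\ge c\,m(x)\frac{y-\phi(x)}{\tau(x)}-C_0v(\phi(x))\ge\big(c'(b-1)-C_0\big)v(\phi(x)).
\]
Fix $b$ so large that the last factor in brackets is at least $1$, and put $\psi=\min(b\phi,\tau)\asymp s$. Then $w\ge v$ in $\Omega_\psi$, so $H_\psi\le w$. By Harnack's inequality, $H_\psi\lesssim m(x)$ on $A_x$.

It remains to check $(H_-)$. Fix a small $c>0$. If $\psi(x)\ge c\tau(x)$, Harnack's inequality gives $H_\psi(x,2\psi(x))\lesssim m(x)\asymp v(\psi(x))$. Otherwise write $H_\psi=H'+H''$, where $H'$ is the integral over the part of the boundary above $S_x$. Then $H'\lesssim v(\psi(x))$. Apply (F3) to $H''$, first with $v$ truncated. It gives $H''\lesssim m(x)$ in $\Omega_\psi\cap B(x,a\tau(x)/20)$. Extended by zero, $H''$ is subharmonic in this ball, and (F2) yields
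\[
H''(x,2\psi(x))\lesssim m(x)\psi(x)/\tau(x)\asymp v(\psi(x)).
\]

\section{A lower estimate of harmonic majorants}

We show that $(H_\pm)$ implies $(V_\pm)$ for the same function $\psi$, so that (b) implies (c). The exponential factor comes from Jensen's inequality in the Feynman--Kac formula. This is a known device for Schr\"odinger operators; compare \cite{GH}.

Both conditions include $(H_-)$. By a partition of unity, choose $\tilde\psi$ smooth off $F$ with $\psi\le\tilde\psi\le2\psi$ and $|\nabla^k\tilde\psi|\lesssim\psi^{1-k}$, $k=1,2$. By $(H_-)$, \eqref{Hlow} and Harnack's inequality,
\begin{equation}\label{layer}
H_\psi\asymp v(\psi),\quad|\nabla^kH_\psi|\lesssim v(\psi)\psi^{-k}\qquad\text{for }2\psi(x)\le y\le6\psi(x).
\end{equation}
Let $\Phi$ be smooth and non-decreasing, with $\Phi=2$ on $[0,1]$ and $\Phi(s)=s$ for $s\ge3$. On the set $T=\{y<6\psi(x)\}$ define
\[
h(x,y)=H_\psi\big(x,\tilde\psi(x)\Phi(y/\tilde\psi(x))\big),
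\]
and put $h=H_\psi$ elsewhere. Then $h$ is smooth in $\B$, $\Delta h=0$ off $T$, and $h\gtrsim v(y+\psi(x))$. On $T$ we have $h\asymp v(\psi)$ and $|\Delta h|\le C_1\psi^{-2}h$.

Fix $z_0=(x_0,y_0)$ with $y_0\le1/2$. It suffices to prove that $|F|=0$ and that
\begin{equation}\label{lower}
V_\psi(z_0)\lesssim h(z_0)+v(y_0)
\end{equation}
for some $\Lambda$ independent of $z_0$. Indeed, $h(z_0)\lesssim v(y_0)$ when $y_0\le\psi(x_0)$, and under $(H_+)$ this holds for all $z_0$.

On $T\cap B(z_0,y_0/2)$ we have $\psi\gtrsim y_0$. On the rest of $T$ we have $G(z_0,z)\lesssim y_0y(y_0+|x-x_0|)^{-d-1}$. Integrating first in $y$, we obtain from (F1)
\begin{equation}\label{time}
\int_TG(z_0,z)\psi(x)^{-2}\,dz\lesssim1.
\end{equation}
Let $T_1=T\cap\{\psi(x)\le y_0/12\}$ and $q=C_1\psi^{-2}\mathbf 1_{T_1}$. Then
\[
\Delta h-qh\le Cv(y_0)\psi^{-2}\mathbf 1_T.
\]
Let $X$ be Brownian motion with generator $\Delta$ started at $z_0$. Let $\sigma$ be its exit time from $\B$, and $A=\int_0^\sigma q(X_s)\,ds$. By \eqref{time}, $A<\infty$ almost surely. It\^o's formula in smaller concentric balls, \eqref{time}, and Fatou's lemma give
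\[
\EE\big[v(\psi(X_\sigma))e^{-A}\big]\lesssim h(z_0)+v(y_0).
\]
As $v(\psi)=\infty$ on $F$, we get $|F|=0$. Conditioning on $X_\sigma=t$ and using Jensen's inequality, we obtain
\begin{equation}\label{jensen}
\int_SP(z_0,t)v(\psi(t))e^{-I(t)}dt\lesssim h(z_0)+v(y_0),
\end{equation}
where
\[
I(t)=\EE[A\mid X_\sigma=t]=\int_\B G(z_0,z)q(z)\frac{P(z,t)}{P(z_0,t)}\,dz.
\]

Put $r=y_0+|x_0-t|$. Since $T_1$ misses $B(z_0,y_0/2)$,
\[
I(t)\lesssim\int_{\{0<\psi\le y_0\}}\int_0^{6\psi(x)}\frac{r^{d+1}\,y^2\psi(x)^{-2}\,dy\,dx}{(y_0+|x-x_0|)^{d+1}(y+|x-t|)^{d+1}}.
\]
The region $|x-t|\ge r/2$ contributes at most $C\int y_0(y_0+|x-x_0|)^{-d-1}dx\lesssim1$. In the remaining region $y_0+|x-x_0|\ge r/2$. Its part $|x-t|<\psi(t)/2$ contributes at most $C\psi(t)^{-2}\int_0^{C\psi(t)}y\,dy\lesssim1$ if $\psi$ is $1$-Lipschitz. For a general Lipschitz constant $L\ge1$ the same bound holds on $|x-t|<\psi(t)/(2L)$. The rest contributes at most $CN_\psi(t,r)$. Thus $I(t)\le C+\Lambda N_\psi(t,r)$, and \eqref{jensen} gives \eqref{lower}.

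\section{An upper estimate of harmonic majorants}

We prove that (c) implies (b). We may assume that $\phi$ is $1$-Lipschitz. In view of \eqref{VH}, the following lemma suffices for both signs.

\begin{lemma}\label{l:upper}
Let $\phi$ satisfy $(V_-)$ and let $\psi=\min(\phi/a,1/10)$. If $a>0$ is small enough, then $H_\psi\lesssim V_\phi+v$ in $\Omega_\psi$.
\end{lemma}

We need a discrete version of $V_\phi$. By {\em cubes} we mean the radial projections to $S$ of the dyadic subcubes of the faces of $[-1,1]^{d+1}$. Cubes of generation $i$ have size $\ell(Q)=c_d2^{-i}$, normalized so that $\operatorname{diam}Q\le\ell(Q)$. We use only sizes $\ell(Q)\le\ell_0$, where $\ell_0\le1/100$ is one of these sizes. Fix $x_Q\in Q$ and put $Q^*=S(x_Q,4\ell(Q))$.

Let $\TT$ be the family of cubes with $\inf_Q\phi<\ell(Q)$. It contains the ancestors of its members, and $\phi\le6\ell(Q)$ on $Q^*$ for $Q\in\TT$. Define
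\[
\eta(Q)=\frac1{\ell(Q)|Q|}\int_{Q^*}\phi\quad(Q\in\TT),\qquad\eta(Q)=0\quad(Q\notin\TT),
\]
and $n_Q(t)=\sum_{t\in Q'\subset Q}\eta(Q')$. Then $\eta\lesssim1$. Summing a geometric series at each point, we get
\begin{equation}\label{carl}
\int_Qn_Q=\sum_{Q'\subset Q,\ Q'\in\TT}\frac1{\ell(Q')}\int_{(Q')^*}\phi\lesssim|Q|.
\end{equation}
Splitting $N_\phi$ over dyadic annuli gives $\Lambda N_\phi(t,\ell(Q))\le\Lambda_1n_Q(t)+C$ for $t\in Q$, with some $\Lambda_1$. Thus
\begin{equation}\label{M}
M(Q):=\frac1{|Q|}\int_Qv(\phi)e^{-\Lambda_1n_Q}\lesssim V_\phi(x_Q,\ell(Q)).
\end{equation}
For the children $Q'$ of $Q$ we have, with some $C_1\ge2$,
\begin{equation}\label{rec}
\sum_{Q'}|Q'|M(Q')=e^{\Lambda_1\eta(Q)}|Q|M(Q),\qquad M(Q')\le C_1M(Q).
\end{equation}
By \eqref{carl} and Chebyshev's inequality, there is $c_1>0$ such that
\begin{equation}\label{half}
M(Q)\ge c_1v(s)\quad\text{if }\phi\le s\text{ on at least half of }Q.
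\end{equation}
In particular, $M(Q)\gtrsim v(\ell(Q))$ for $Q\in\TT$.

\begin{proof}[Proof of Lemma~\ref{l:upper}]
We shall choose parameters $\delta,k,n,a$, in this order. No constant depends on a parameter that has not yet been fixed, unless this is indicated.

Fix $z_0=(x_0,y_0)\in\Omega_\psi$. Let $\GG$ be the Green function of $\Omega_\psi$ with pole $z_0$, extended by zero. It is subharmonic off $z_0$. Let $G_0=G(0,\cdot)$, so that $G_0\asymp y$ near $S$. Call $Q$ {\em remote} if $|z_0-x_Q|\ge20\ell(Q)$. Children of remote cubes are remote. For remote $Q$ put
\begin{gather*}
B_Q=\B\cap B(x_Q,10\ell(Q)),\qquad B_Q'=\B\cap B(x_Q,6\ell(Q)),\\
g(Q)=\sup_{B_Q}\frac{\GG}{G_0},\qquad\mu(Q)=g(Q)|Q|M(Q),\\
\theta(Q)=\frac1{|Q|}\int_{Q^*}\min\Big(\frac{\phi}{a\ell(Q)},1\Big).
\end{gather*}
By (F1), $g(Q)\lesssim y_0|z_0-x_Q|^{-d-1}$. The maximal remote cubes partition $S$, and on each of them $y_0+|x_0-t|\asymp\ell(Q)$. Hence, by \eqref{N} and the choice of $\Lambda_1$,
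\begin{equation}\label{roots}
\sum_{Q\text{ maximal}}\mu(Q)\lesssim V_\phi(z_0).
\end{equation}

\smallskip
{\em Step 1: the decrease of $g$.} We claim that each child $Q'$ of a remote cube $Q$ satisfies
\begin{equation}\label{drop}
g(Q')\le(1-c\,\theta(Q))\,g(Q).
\end{equation}
As in \cite{A}, we estimate a Green energy by Hardy's inequality. Write $\ell=\ell(Q)$. The set
\[
O=\{(x,y):x\in Q^*,\ 0<y\le\min(\phi(x)/a,\ell)\}\subset B_Q'
\]
misses $\Omega_\psi$, and its volume is comparable to $\theta(Q)\ell^{d+1}$. Take a compact $O'\subset O$ of at least half this volume. Let $p$ be the balayage of $G_0$ onto $O'$ in $B_Q$. It is the Green potential of a measure $\nu$ on $O'$. Also $p\le G_0$, with equality almost everywhere on $O'$. Therefore
\[
\int G_0\,d\nu\ge\int p\,d\nu=\int|\nabla p|^2\gtrsim\int\frac{p^2}{y^2}\gtrsim\theta(Q)\ell^{d+1}.
\]
By Hopf's lemma and Harnack's inequality, the Green function of $B_Q$ is at least $cG_0(z)G_0(z')\ell^{-d-1}$ for $z,z'\in B_Q'$. So $p\ge c\,\theta(Q)G_0$ in $B_Q'$. The function $g(Q)G_0-\GG$ is non-negative and superharmonic in $B_Q$, and equals $g(Q)G_0$ on $O'$. Hence it majorizes $g(Q)p$. Since $B_{Q'}\subset B_Q'$, \eqref{drop} follows.

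\smallskip
{\em Step 2: summation.} Fix $\varepsilon>0$. Let $\FF$ be the finite family of remote cubes of size at least $\varepsilon$, and put $\Sigma=\sum_{\FF}\theta(Q)\mu(Q)$. By \eqref{rec} and \eqref{drop}, the sum of $\mu$ over the children of $Q$ is at most $(1-c\,\theta(Q)+C\eta(Q))\mu(Q)$. Summing over $\FF$ and using \eqref{roots}, we get
\[
\Sigma\lesssim V_\phi(z_0)+\sum_\FF\eta(Q)\mu(Q).
\]
Call $R\in\TT$ {\em perforated} if $\sup_{R^*}\phi>\delta\ell(R)$. All other cubes satisfy $\eta\le\delta\theta$, provided $a\le\delta$. Fix $\delta<1$ so small that their contribution can be absorbed in the left-hand side. For perforated $R$, relations \eqref{M}, \eqref{VH} and $(V_-)$ give $M(R)\lesssim v(\ell(R))$. Thus
\begin{equation}\label{Sigma}
\Sigma\lesssim V_\phi(z_0)+\sum_{R\in\FF\text{ perforated}}g(R)|R|v(\ell(R)).
\end{equation}

\smallskip
{\em Step 3: perforated cubes.} First consider the $R$ with $2^n\ell(R)\ge\ell_0|z_0-x_R|/100$. There are at most $C_n$ of them of each size, and their sizes are at least $y_0/C_n$. Each contributes at most $Cy_0v(\ell(R))/\ell(R)$ to \eqref{Sigma}. Together they contribute at most $C_nv(y_0)$.

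Let $R$ be one of the other perforated cubes in $\FF$, and $s=\ell(R)$. For $10\le j\le n$, call $Q$ a {\em $j$-neighbor} of $R$ if $\ell(Q)=2^js$ and $Q$ meets $S(x_R,2^js)$. Such a cube belongs to $\FF$, and $B_R\subset B_Q$, so $g(R)\le g(Q)$. For $j<n$ its parent is a $(j+1)$-neighbor.

The set $\{t\in S(x_R,5s):\phi(t)\ge\delta s/2\}$ has measure at least $c|R|$, and $\phi\asymp s$ on it. So these sets have bounded overlap as $R$ varies. Require $a\le\delta2^{-n-1}$. If $Q$ is a neighbor of $R$, then this set lies in $Q^*$ and $\phi\ge a\ell(Q)$ on it. Hence, for each $Q$,
\begin{equation}\label{pack}
\sum_{R:\ Q\text{ is a neighbor of }R}|R|\lesssim\theta(Q)|Q|.
\end{equation}

Put $A=C_1^k/c_1$. Call $R$ {\em slow} if for every $j\in[10,n]$ it has a $j$-neighbor $Q$ with $M(Q)\ge v(s)/A$, and {\em fast} otherwise. For slow $R$, the inequality $g(R)v(s)\le Ag(Q)M(Q)$ holds for at least $n-9$ neighbors. By \eqref{pack}, the slow cubes contribute at most $CA\Sigma/(n-9)$ to \eqref{Sigma}.

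Let $R$ be fast, and let $j$ be the first index for which all $j$-neighbors have $M<v(s)/A$. If $k$ is large, then $j>10$, by \eqref{half} applied to the tenth ancestor of $R$. Taking the parent of a suitable $(j-1)$-neighbor, we find a $j$-neighbor $Q$ with
\[
M(Q)\ge v(s)/(C_1A).
\]
Write $\ell=2^js$. By \eqref{rec}, every subcube of size $2^{-k}\ell$ of a $j$-neighbor has $M<c_1v(s)$. By \eqref{half}, $\phi>s$ on at least half of it. Above this half, $\GG$ vanishes up to height $\ell$, since $s/a\ge\ell$. So $\GG$ vanishes on a fixed proportion of every ball of radius $C2^{-k}\ell$ centered in $\B\cap B(x_R,\ell/3)$. Iterating the sub-mean value inequality about $c2^k$ times, we obtain
\[
\sup_{B(x_R,\ell/4)}\GG\lesssim e^{-c2^k}\sup_{B(x_R,\ell/3)}\GG\lesssim e^{-c2^k}\ell\,g(Q).
\]
By (F2), $g(R)\lesssim e^{-c2^k}g(Q)$. Hence $g(R)v(s)\lesssim Ae^{-c2^k}g(Q)M(Q)$. By \eqref{pack}, the fast cubes contribute at most $CAe^{-c2^k}\Sigma$.

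We have proved that
\[
\Sigma\le CV_\phi(z_0)+C_nv(y_0)+CA\Big(e^{-c2^k}+\frac1{n-9}\Big)\Sigma.
\]
Since $A=C_1^k/c_1$, we can fix $k$ and then $n$ so that the last term is at most $\Sigma/2$. Fix $a=\delta2^{-n-1}$ and let $\varepsilon\to0$. This gives
\begin{equation}\label{total}
\sum_{Q\text{ remote}}\theta(Q)\mu(Q)\lesssim V_\phi(z_0)+v(y_0).
\end{equation}

\smallskip
{\em Step 4: harmonic measure.} Since $|F|=0$, comparison with $\B$ gives $\omega(z_0,F)=0$. The boundary points with $\psi(x)>\ell_0y_0/40$ contribute at most $Cv(y_0)$ to $H_\psi(z_0)$. For any other boundary point $z=(x,\psi(x))$, $x\notin F$, take the cube $Q\ni x$ with $\psi(x)<\ell(Q)\le2\psi(x)$. It is remote, it belongs to $\TT$, and $z\in B_Q'$. Also $v(z)\lesssim M(Q)$, and $\theta(Q)\gtrsim1$ because $\phi(x)\ge a\ell(Q)/2$. Away from $z_0$ we have $\omega(z_0,\cdot)=\Delta\GG$. Testing against a cut-off function gives
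\[
\omega(z_0,B_Q'\cap\partial\Omega_\psi)\lesssim\ell(Q)^{d-1}\sup_{B_Q}\GG\lesssim|Q|g(Q).
\]
So the contribution of these points is bounded by a multiple of \eqref{total}.
\end{proof}

\section{Construction of harmonic functions}

To finish the proof of Theorem~\ref{closed}, we show that (b) implies (a), with the additional properties of $u$. We cut off $H_\psi$ and remove its Laplacian by an approximation of Runge type.

In the next lemma $z=(x,y)$ are Cartesian coordinates in $\R^{d+1}_+$, and $G\rho$ and $Pf$ are the Green potential and the Poisson integral in this half-space.

\begin{lemma}\label{l:runge}
Given $L\ge1$, an integer $m\ge1$ and $\varepsilon>0$, there is $C$ with the following property. For each function $\rho$ supported in $\{|x|\le1,\ y\le L\}$ with $|\rho|\le1$, there is $f\in C_0^\infty(\{|x|<1\})$ such that $e=G\rho-Pf$ satisfies $|e|\le C$ everywhere and
\[
|e(z)|\le\varepsilon y(1+|z|)^{-m}\qquad\text{outside }Z=\{|x|<3,\ y<3L\}.
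\]
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the Hilbert space of square integrable harmonic functions in $\{|x|<2,\ |y|<2L\}$ that are odd in $y$. Consider the functionals
\[
\alpha_\rho(h)=\int h\rho,\qquad\gamma_f(h)=\int f(x)\,\partial_yh(x,0)\,dx.
\]
A function annihilated by all $\gamma_f$ has zero Cauchy data on $\{|x|<1,\ y=0\}$, and so vanishes. Thus the $\gamma_f$ are dense in $\mathcal X^*$. The $\alpha_\rho$ form a relatively compact set, by interior estimates. So for any $\varepsilon'>0$ we can achieve $\|\alpha_\rho-\gamma_f\|\le\varepsilon'$ with $f$ taken from a finite set.

Let $\mathcal P\subset\mathcal X$ be the subspace of polynomials of degree at most $m$. The restrictions of the $\gamma_f$ fill $\mathcal P^*$. Correct $f$ by an element of size $O(\varepsilon')$ from a fixed finite-dimensional space, so that $\alpha_\rho-\gamma_f$ vanishes on $\mathcal P$. Its norm remains $O(\varepsilon')$. The functions $f$, and hence $e$, are bounded uniformly in $\rho$.

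For $z\notin Z$, the odd extension of $G(z,\cdot)$ lies in $\mathcal X$, and $e(z)=(\alpha_\rho-\gamma_f)G(z,\cdot)$. The distance from $G(z,\cdot)$ to $\mathcal P$ is $O(y(1+|z|)^{-m})$. For bounded $z$ this is clear. For large $z$ it follows from Taylor's formula, since $|G(z,\cdot)|\lesssim y|z|^{-d}$ in $B(0,|z|/2)$. It remains to take $\varepsilon'$ small.
\end{proof}

Let $\psi$ satisfy $(H_\pm)$, and let $\tilde\psi$ be as in Section 4. Take a smooth $\chi$, $0\le\chi\le1$, with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty]$. Put $U=\chi(y/\tilde\psi)H_\psi$. This function is smooth and non-negative in $\B$, and bounded away from $F$. By \eqref{Hlow}, $U\gtrsim v$ on the radii ending in $F$. Under $(H_+)$, also $U\lesssim v$. By \eqref{layer}, $\Delta U$ is supported in $\{2\psi\le y\le6\psi\}$ and $|\Delta U|\lesssim v(y)/y^2$.

Apply the Kelvin transform with center at a point of $S\setminus F$; note that $U$ vanishes near this point. We keep the notation $U,F,\psi$ for the transplanted objects in $\R^{d+1}_+$ and on its boundary. Now $U$ has bounded support. On bounded sets the inversion is bi-Lipschitz and the Kelvin factor is comparable to $1$. Radii become arcs orthogonal to the boundary, so $\psi(x)=O(y^2)$ near the ends of those arcs that end in $F$.

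Thus we can write $-\Delta U=\rho_0+\sum_{j\ge1}\rho_j$. Here $\rho_0$ is bounded and has compact support in the open half-space. For $j\ge1$,
\[
\operatorname{supp}\rho_j\subset\{|x-x_j|\le s_j,\ y\le Ls_j\},\qquad|\rho_j|\lesssim v(s_j)s_j^{-2},
\]
where $s_j=c\psi(x_j)$ and $L$ is a constant. The balls $\{|x-x_j|<3s_j\}$ come from a Whitney covering: they lie in a bounded set, have bounded overlap, and $\psi\asymp s_j$ on them.

Fix $m>d+1+\beta$. Lemma~\ref{l:runge}, rescaled, gives functions $e_j$ with $-\Delta e_j=\rho_j$, $|e_j|\le C_\varepsilon v(s_j)$, and
\begin{equation}\label{ej}
|e_j(z)|\le\varepsilon v(s_j)\frac y{s_j}\Big(1+\frac{|z-x_j|}{s_j}\Big)^{-m},\qquad z\notin Z_j=x_j+s_jZ.
\end{equation}
Group the indices by the dyadic size $s$ of $s_j$. The sum of the right-hand sides of \eqref{ej} is then at most
\[
C\varepsilon\sum_{s\text{ dyadic}}v(s)\frac ys\Big(1+\frac ys\Big)^{d-m}\le C\varepsilon v(y).
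\]
The boxes $Z_j$ have bounded overlap, and $v(s_j)\lesssim v(y)$ on $Z_j$. Hence $\sum|e_j|\le C_\varepsilon v$ everywhere. The arcs ending in $F$ avoid all $Z_j$ near their ends, and there $\sum|e_j|\le C\varepsilon v$. Finally, $\sum v(s_j)s_j^{m-1}\lesssim\sum s_j^d<\infty$. So \eqref{ej} shows that $\sum|e_j|$ is bounded away from $F$ and is $O(|z|^{1-m})$ at infinity.

The function $U-G\rho_0-\sum e_j$ is harmonic and is $O(|z|^{-d})$ at infinity. Let $w$ be its Kelvin transform in $\B$. If $\varepsilon$ is small, then
\begin{equation}\label{w}
\begin{gathered}
w\ge-Cv\ \text{ in }\B,\qquad w(x,y)\ge cv(y)\ \text{ for }x\in F,\ y<y_*,\\
w\text{ is bounded away from }F,\qquad w\le Cv\ \text{ for the sign }+.
\end{gathered}
\end{equation}
Take $u=\pm w/c$. This completes the proof of Theorem~\ref{closed}.

\section{Proof of Theorem \ref{main}}

We first connect condition (c) with porous and sparse sets.

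\begin{lemma}\label{l:porous}
A non-empty closed set $F$ is $v$-porous if and only if $|F|=0$ and $d_F$ satisfies $(V_+)$.
\end{lemma}

\begin{proof}
Write $\phi=d_F$. Let $F$ be $v$-porous. In the definition we may keep only the caps whose dilates meet $S(x,r)$. They lie in $S(x,(K+2)r)\setminus F$, and by the Vitali lemma their union has measure at least $cr^d$. So $F$ has no density points, and $|F|=0$.

For $L>0$ consider the finite quantity
\[
X=\sup_{x\in S,\ r\le1}\frac1{r^dv(r)}\int_{S(x,r)}\min(v(\phi(t)),L)\,e^{-\Lambda N_\phi(t,r)}dt.
\]
Cover $S(x,r)$ by boundedly many caps of radius $r/(2K+2)$, and apply the definition to each. We obtain caps $S(x_j,r_j)$ with $r_j\le r/(2K+2)$ and $\sum r_j^dv(r_j)\lesssim r^dv(r)$.

Let $t\in S(x_j,Kr_j)$. If $\phi(t)\ge r_j/4$, then $v(\phi(t))\lesssim v(r_j)$. Otherwise the cap $S(x_j,r_j/2)$, on which $\phi\ge r_j/2$, lies in $S(t,r)\setminus S(t,r_j/4)$. In that case $N_\phi(t,r)\ge N_\phi(t,r_j/4)+c$. Covering each $S(x_j,Kr_j)$ by boundedly many caps of radius $r_j/4$, we get
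\[
X\le C+Ce^{-c\Lambda}X,
\]
with constants independent of $\Lambda$ and $L$. For large $\Lambda$ this gives $X\le2C$. Let $L\to\infty$ and split $V_\phi$ over dyadic annuli. We obtain $V_\phi(x,y)\lesssim\sum_{i\ge0}2^{-i}v(2^iy)\lesssim v(y)$.

Conversely, assume $(V_+)$. By \eqref{M}, $M(Q)\lesssim v(\ell(Q))$ for all cubes. Fix a cube $Q_0$, and let $\mathcal S$ be the family of its maximal subcubes with $\sup_{Q^*}\phi>\delta\ell(Q)$. They cover $Q_0\setminus F$. Each of them lies in the $(6/\delta)$-fold dilate of a cap of radius $\delta\ell(Q)$ that misses $F$. So it suffices to show that, for small $\delta$,
\begin{equation}\label{stop}
\sum_{\mathcal S}|Q|v(\ell(Q))\lesssim|Q_0|v(\ell(Q_0)).
\end{equation}

We may assume that $Q_0\notin\mathcal S$. For small $\varepsilon$, let $\mathcal A$ consist of the subcubes of $Q_0$ of size greater than $\varepsilon$ that lie in no cube of $\mathcal S$. Let $\mathcal L$ consist of their children that are not in $\mathcal A$. Put $Y=\sum_{\mathcal L}|Q|v(\ell(Q))$. On $Q\in\mathcal L$ we have $\phi\le2\delta\ell(Q)$. By \eqref{half} and \eqref{rec},
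\[
Y\lesssim\sum_{\mathcal L}|Q|M(Q)\lesssim|Q_0|v(\ell(Q_0))+\sum_{\mathcal A}\frac{v(\ell(Q))}{\ell(Q)}\int_{Q^*}\phi.
\]
For $t\in Q_0^*$, let $\sigma(t)$ be the smallest size of a cube $Q\in\mathcal A$ with $t\in Q^*$. Then $\phi\le\delta\sigma$, so the last sum is at most $C\delta\int_{Q_0^*}v(\sigma)$. For each size $\ell\le\ell(Q_0)$, the measure of $\{\sigma\le\ell\}$ is at most $C$ times the total measure of the cubes of size $\ell$ in $\mathcal A$. The latter equals the total measure of the cubes of size less than $\ell$ in $\mathcal L$. Hence $\int v(\sigma)\lesssim Y$. For small $\delta$ we absorb this term and let $\varepsilon\to0$, which gives \eqref{stop}.
\end{proof}

\begin{lemma}\label{l:sparse}
If $\phi$ satisfies $(V_-)$, then its zero set $F$ is contained in a $v$-sparse set.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is $1$-Lipschitz. Let $Z\subset S\setminus F$ be a maximal set whose distinct points satisfy $|t-t'|\ge\min(\phi(t),\phi(t'))/10$. Then $F_1=F\cup Z$ is closed, $|F_1|=0$, and $\phi_1=d_{F_1}\le\phi$.

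Each cap $S(t,\phi(t)/2)$ contains boundedly many points of $F_1$. So for $\rho\le\phi(t)/4$ we have $\phi_1\gtrsim\rho$ on a fixed proportion of $S(t,\rho)\setminus S(t,\rho/2)$. Summing over dyadic $\rho$ gives
\[
N_{\phi_1}(t,r)\ge c\log\frac{\min(r,\phi(t))}{\phi_1(t)}-C.
\]
Also, the mean of $\phi_1$ over $S(s,\phi(s)/4)$ is at least $c\phi(s)$. By Fubini's theorem and \eqref{N}, $N_{\phi_1}(t,r)\ge cN_\phi(t,r)-C$. For large $\Lambda'$, these two estimates and the doubling condition give
\[
v(\phi_1(t))e^{-\Lambda'N_{\phi_1}(t,r)}\lesssim v(r)+v(\phi(t))e^{-\Lambda N_\phi(t,r)}.
\]
Thus $V_{\phi_1}\lesssim v+V_\phi$, with $\Lambda'$ on the left. Since $\phi_1\le\phi$, the function $\phi_1$ satisfies $(V_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\em Necessity.} Let $F_n$ be the closure of the set of $x$ such that $\pm u(x,y)\ge v(y)/n$ for all $y<1/n$. By Lemma~\ref{l:cone}, $F_n$ satisfies (a) with a multiple of $u$, and $E_\pm(u)=\bigcup F_n$. By the maximum principle, $F_n\ne S$. Now apply Theorem~\ref{closed} and Lemmas~\ref{l:porous} and~\ref{l:sparse}.

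{\em Sufficiency.} We may assume that $E\ne\emptyset$. Condition (a) passes to closed subsets. So, by Theorem~\ref{closed} and Lemma~\ref{l:porous}, in both cases $E=\bigcup_{k\ge1}F_k$ with non-empty closed sets $F_k$ satisfying (a). Put $E_k=F_1\cup\dots\cup F_k$. Let $K_{1,1}=F_1$, $K_{1,j}=\emptyset$ for $j>1$, and
\[
K_{k,j}=\{x\in F_k:\ 2^{1-j}\le d_{E_{k-1}}(x)\le2^{2-j}\},\qquad k\ge2,\ j\ge1.
\]
Each point of $E$ lies either in exactly one of these sets, or in exactly two, of the form $K_{k,j}$ and $K_{k,j+1}$.

Let $w_{k,j}$ be a small positive multiple of the function \eqref{w} for $K_{k,j}$, or zero if this set is empty. For non-empty $K_{k,j}$ there is $c_{k,j}>0$ with $\liminf_{y\to0}w_{k,j}/v\ge c_{k,j}$ on it. We choose the multiples, together with sets $\Gamma_k\subset\B$ whose closures meet $S$ only in $E_k$, by induction on $k$ and, for fixed $k$, on $j$. We require:
\begin{enumerate}
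\item $w_{k,j}\ge-2^{-k-j}v$, and for the sign $+$ also $w_{k,j}\le2^{-k-j}v$;
\item $w_{k,j+1}\ge-c_{k,j}v/2$ if $K_{k,j}\ne\emptyset$;
\item $|w_{k,j}|\le2^{-k-j}$ on $\Gamma_1\cup\dots\cup\Gamma_{k-1}$ and where $\dist(z,K_{k,j})\ge1/(k+j)$.
\end{enumerate}
This is possible because the sets in (3) are at positive distance from $K_{k,j}$. By (3), the sum $W_k=\sum_{i\le k}\sum_jw_{i,j}$ is bounded away from $E_k$. So there is a continuous function $y_k:S\setminus E_k\to(0,1/k)$ with
\[
|W_k(x,y_k(x))|\le v(y_k(x))/k.
\]
We take its graph as $\Gamma_k$, which completes the induction step.

By (3), $w=\sum w_{k,j}$ is harmonic in $\B$. By (1), $u=\pm w\in\KK_v$, and $|u|\le v$ for the sign $+$.

Let $x\in E$. Each term with $x\notin K_{k,j}$ is bounded on the radius ending at $x$. By (1), the sum of these terms is at least $-o(v)$ there. By (2), the sum of the remaining one or two terms is at least $cv$ near $x$. Hence $x\in E_\pm(u)$.

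If $x\notin E$, then (3) gives $|w(x,y_k(x))|\le v(y_k(x))/k+1$ for all $k$. So $x\notin E_\pm(u)$.
\end{proof}

\section{Size of the exceptional sets and examples}

\begin{proof}[Proof of Proposition~\ref{size}]
In both cases $\phi=d_F$ satisfies $(V_-)$. So $M(Q)<\infty$ for all cubes, by \eqref{M} and \eqref{VH}. By \eqref{carl} and the John--Nirenberg inequality, $\int_Qe^{\varepsilon n_Q}<\infty$ for some $\varepsilon>0$. Choose $\gamma\in(0,1)$ with $\gamma\Lambda_1=(1-\gamma)\varepsilon$. By H\"older's inequality,
\[
\int_Qv(d_F)^\gamma\le\big(|Q|M(Q)\big)^\gamma\Big(\int_Qe^{\varepsilon n_Q}\Big)^{1-\gamma}<\infty.
\]
Hence $|\{d_F<t\}|\lesssim v(t)^{-\gamma}$. A maximal $t$-separated subset of $F$ gives the required covering.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
(i) Let $v(t)=1+\log^+(1/t)$. Start with one short arc of length $l_1$. Given $p_n$ arcs of length $l_n$, replace each of them by $\lceil l_n^{-n}\rceil$ equally spaced closed subarcs of length $l_{n+1}$, keeping its endpoints. The number $p_n$ is known before $l_n$ is chosen. So we can take each $l_n$ so small that at least half of the length is removed at every step and
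\[
p_n\lambda(l_n)\le2^{-n},\qquad(n+1)p_nl_n\log(1/l_n)\le2^{-n}.
\]
The resulting Cantor set $F$ has $\HH_\lambda(F)=|F|=0$.

The gaps created inside the arcs of generation $n$ have length comparable to $l_n^{n+1}$. Hence $\sum|J|\log(1/|J|)$ over all gaps converges, that is, $v(d_F)\in L^1(\T)$. Let $f$ be the outer function with boundary modulus $e^{-v(d_F)}$. It is bounded, $\log|f(x,y)|\le-cv(y)$ for $x\in F$, and $\log|f|$ is bounded away from $F$. So $D_-(f)=F$.

Suppose that $F\subset D_+(g)$ for a zero-free $g\in A^{-\infty}$. By Theorem~\ref{main} and Baire's theorem, some $v$-porous set contains $F\cap I$ for arcs $I$ of arbitrarily high generation $n$. Apply \eqref{porous} to the cap of radius $r=l_n/(4K+8)$ centered at the midpoint of $I$. The caps $S(x_j,r_j)$ whose dilates meet it lie in $I\setminus F$. So $r_j\lesssim l_n^{n+1}$, while $\sum r_j\gtrsim r$. Hence $\sum r_jv(r_j)\gtrsim n\,r\,v(r)$, which contradicts \eqref{porous} for large $n$.

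(ii) If $F$ is $v$-porous, then $\sum r_j^d\gtrsim r^d$ and $\sum r_j^{d-\alpha}\le Kr^{d-\alpha}$, where we keep only the caps whose dilates meet $S(x,r)$. This forces $r_j\gtrsim r$ for some $j$. So $S(x,(K+2)r)$ contains a cap of comparable radius that misses $F$. Conversely, one such cap suffices in \eqref{porous}.
\end{proof}

\end{document}
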